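\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\p}{\partial}

\title[Sharp error estimates for time splitting]{Sharp error estimates of
time-splitting methods for the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine how much regularity the standard Strang splitting
needs for the Gross-Pitaevskii equation (GPE) in dimensions $d=1,2,3$. The
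classical theory requires four derivatives more than the norm of the error for
second order accuracy. We prove that in a harmonic trap three derivatives are
sufficient and necessary. More generally, for a solution with $m\ge(d+1)/2$
derivatives and matching decay, the error in the norm with $r\le m-1$
derivatives is $O(\tau^{\min\{2,(m-r+1)/2\}})$, where $\tau$ is the time step.
The same bound holds without a trap in the usual spaces $H^m(\R^d)$. No filter,
randomization or CFL condition is used. We then treat the time-splitting sine
pseudospectral (TSSP) method with mesh size $h$, on a box large enough to
balance the truncation error. Its $H^1$ error is $O(h^{m-1}+\tau^2)$ for
$m\ge4$ and its $L^2$ error is $O(h^m+\tau^2)$ for $m\ge3$, whereas the theorem
of Bao and Cai assumes $m\ge5$. Finally, we prove matching lower bounds in the
trap and show that the gain is impossible on a fixed interval.
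\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The dynamics of a Bose-Einstein condensate (BEC) at very low temperature is
modeled by the Gross-Pitaevskii equation (GPE), and it is very often computed
by time splitting. The method is explicit, it conserves the mass, and it is
second order accurate for smooth solutions. For a solution of limited
smoothness the order drops. Our purpose is to find the exact order.

\subsection{Background}
The time-splitting spectral method was applied to BEC by Bao, Jaksch and
Markowich \cite{BJM}. For the nonlinear Schr\"odinger equation, Besse et al.\
\cite{BBD} estimated the splitting error for Lipschitz nonlinearities. In 2008,
Lubich \cite{Lubich} proved that the Strang splitting for the cubic equation on
$\R^3$ is of second order in $L^2$ for $H^4$ solutions. Gauckler \cite{Gauckler}
treated the harmonic trap with Hermite collocation, and Thalhammer
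\cite{Thalhammer} treated schemes of higher order. In their review, Bao and Cai
\cite[Theorem 4.3]{BaoCai} considered the time-splitting sine pseudospectral
(TSSP) method on an interval. For an $H^m$ solution with $m\ge5$, they obtained
the bounds
\begin{equation}\label{eq:BC}
O(h^m+\tau^2)\ \text{ in }L^2,\qquad O(h^{m-1}+\tau^2)\ \text{ in }H^1 ,
\end{equation}
where $h$ is the mesh size and $\tau$ is the time step.

Later, attention turned to rougher solutions. Eilinghoff et al.\ \cite{ESS}
proved the order $m/2$ in $L^2$ for $2\le m\le4$, on the whole space and on the
torus. Following Ignat \cite{Ignat}, filtered Lie splittings were shown to have
order $1/2$ for $H^1(\R^d)$ data \cite{ChoiKoh} and order $m/2$ for rough
periodic data \cite{ORS}. In the presence of a trap, Carles \cite{Carles}
obtained for a filtered Lie splitting the $L^2$ orders $1/2$ and $1$ when $m=1$
and $m=2$, and the order $1/2$ in the energy norm when $m=2$. Bao et al.\
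\cite{BMW} weakened the assumptions on the potential and the nonlinearity. In
all these works, each power of $\tau$ costs two derivatives of the solution.
Better rates have been reached by changing the scheme, for instance by low
regularity integrators \cite{OS}, by the modified splitting of Wu \cite{Wu}, and
very recently by a randomized splitting, which is of first order for
$H^1(\mathbb T^3)$ data \cite{Random}.

Here we keep the scheme unchanged and save one derivative, see
Tab.~\ref{tab:orders}. To our knowledge, this has not been shown before for the
standard splitting, with or without a trap. The reason for the gain is the
following. The leading error comes from the cubic interaction of waves of
frequency $N\sim\tau^{-1/2}$ with the bulk of the condensate. Such waves move at
speed $N$, so they spend only a fraction $1/N$ of the time inside the bulk. A
bound on the worst local error misses this factor. We recover it by estimating
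the accumulated error as a space-time integral.

\begin{table}[htbp]
\begin{tabular}{lccccc}\hline
regularity $m$ & $1$ (in 1D) & $2$ & $3$ & $4$ & $5$\\ \hline
$L^2$ order, classical & $1/2$ & $1$ & $3/2$ & $2$ & $2$\\
$L^2$ order, Theorem \ref{thm:semi} & $1$ & $3/2$ & $2$ & $2$ & $2$\\ \hline
$H^1$ order, classical & -- & $1/2$ & $1$ & $3/2$ & $2$\\
$H^1$ order, Theorem \ref{thm:semi} & -- & $1$ & $3/2$ & $2$ & $2$\\ \hline
\end{tabular}
\medskip
\caption{Temporal orders of convergence. The classical rows count two
derivatives per power of $\tau$.}\label{tab:orders}
\end{table}

The dispersive tools we need are known. They are the local smoothing effect for
the harmonic oscillator \cite{Yajima,Thomann,BR} and Bourgain's bilinear
estimate \cite{Bourgain,KV}. Bilinear estimates for the oscillator were studied
by Poiret \cite{Poiret}. The new step is to use such estimates for the
quadrature error of the splitting.

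\subsection{The Gross-Pitaevskii equation}
For $d=1,2,3$ and $\beta\in\R$, we study
\begin{equation}\label{eq:gpe}
i\p_t\psi=-\tfrac12\Delta\psi+V(\bx)\psi+\beta|\psi|^2\psi,\quad \bx\in\R^d,
\qquad \psi(0)=\psi_0,
\end{equation}
with the potential
\[
V=V_{\rm ho}+W,\qquad V_{\rm ho}(\bx)=\tfrac12\sum_{j=1}^d\gamma_j^2x_j^2 .
\]
Here $W$ is real, smooth and bounded together with all its derivatives. This
includes optical lattices and Gaussian barriers. The mass is not normalized. We
consider two cases.

\smallskip
{\sl Case I} (harmonic trap): $\gamma_j>0$ for all $j$.

{\sl Case II} (no trap): $\gamma_j=0$ for all $j$.
\smallskip

\noindent Set
\[
\bH=-\tfrac12\Delta+V_{\rm ho},\qquad \Lambda=(1+\bH)^{1/2},\qquad
\|f\|_s=\|\Lambda^sf\|_{L^2},\quad s\in\R,
\]
and let $\cB_s$ be the Hilbert space with norm $\|\cdot\|_s$. These spaces form
an interpolation scale, and $\cB_{-s}$ is dual to $\cB_s$. In Case II,
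$\cB_s=H^s(\R^d)$. In Case I, for $s\ge0$ the norm $\|f\|_s$ is equivalent to
$\|f\|_{H^s}+\||\bx|^sf\|_{L^2}$ \cite[Theorem 2.1]{BCM}, so $\cB_1$ is the
energy space. The ladder operators $a_j^\pm=\gamma_jx_j\mp\p_j$ satisfy
\begin{equation}\label{eq:ladder}
\bH a_j^\pm=a_j^\pm(\bH\pm\gamma_j).
\end{equation}
In both cases, $\p_j$ and $\gamma_jx_j$ map $\cB_{s+1}$ to $\cB_s$, and
multiplication by $W$ or by any of its derivatives is bounded on $\cB_s$. For
$m>d/2$ we have
\begin{equation}\label{eq:prod}
\|fg\|_s\le C\|f\|_m\|g\|_s\quad(|s|\le m),\qquad
\||f|^2f\|_m\le C\|f\|_{L^\infty}^2\|f\|_m .
\end{equation}
The second inequality, and the first with $s=m$, follow from the usual product
rule in $H^m$. The first is obvious for $s=0$, and interpolation and duality
give the other values of $s$.

\subsection{Outline of the paper}
In section \ref{sec:main}, we recall the schemes and state the error bounds.
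Section \ref{sec:semi} contains the analysis of the time discretization, and
section \ref{sec:full} that of the full discretization. Lower bounds are proved
in section \ref{sec:sharp}. Some open questions are listed in section
\ref{sec:persp}.

We write $p\lesssim q$ when $p\le Cq$ with a constant $C$ independent of the
discretization parameters, of the step number and of any dyadic parameters. Note
that $\|\cdot\|_0$ is the $L^2(\R^d)$ norm.

\section{Time-splitting methods and their error bounds}\label{sec:main}
In this section, we present the main results. For some $T>0$ and some real
number $m$, we assume that the solution of \eqref{eq:gpe} satisfies
\begin{equation}\label{eq:assum}
\psi\in C([0,T];\cB_m),\qquad m\ge\frac{d+1}{2},\qquad
\max_{0\le t\le T}\|\psi(t)\|_m\le M_1 .
\end{equation}
Let $0<\tau\le1$, $t_n=n\tau$ and $t_{n+1/2}=(n+\frac12)\tau$.

\subsection{Semi-discretization in time}
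Starting from $\psi^{[0]}=\psi_0$, the Strang splitting reads
\begin{equation}\label{eq:strang}
\psi^{\{1\}}=e^{i\tau\Delta/4}\psi^{[n]},\quad
\psi^{\{2\}}=e^{-i\tau(V+\beta|\psi^{\{1\}}|^2)}\psi^{\{1\}},\quad
\psi^{[n+1]}=e^{i\tau\Delta/4}\psi^{\{2\}} .
\end{equation}

\begin{theorem}[Semi-discretization]\label{thm:semi}
In Case I or II, assume \eqref{eq:assum} and let $0\le r\le m-1$. There exist
$\tau_0,C,M_2>0$, depending only on $d,m,r,T,V,\beta$ and $M_1$, such that for
$\tau\le\tau_0$ and $0\le n\le T/\tau$,
\begin{equation}\label{eq:main}
\|\psi(t_n)-\psi^{[n]}\|_r\le C\tau^{\theta},\qquad \|\psi^{[n]}\|_m\le M_2,
\qquad \theta=\min\Big\{2,\frac{m-r+1}{2}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
For $V=0$ no decay is assumed. Thus the Strang splitting for the cubic
Schr\"odinger equation on $\R^d$ is of second order in $L^2$ for $H^3$
solutions. This improves the requirement $H^4$ of \cite{Lubich}, and the order
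$3/2$ obtained in \cite{ESS} for $H^3$ solutions.
\end{remark}

\subsection{Time-splitting sine pseudospectral method}
Take the box $U=(-L,L)^d$, the mesh size $h=2L/M$ with $M\in\mathbb N$, and the
grid $\{-L+jh:1\le j\le M-1\}^d$. Let
\[
Y_M={\rm span}\Big\{\prod_{j=1}^d\sin\frac{l_j\pi(x_j+L)}{2L}:\
1\le l_j\le M-1\Big\}.
\]
Denote by $S$ the restriction to the grid, by $I_M$ the interpolation of a grid
function in $Y_M$, and by $\Delta_h=S\Delta I_M$ the pseudospectral Laplacian.
With $\|v\|_{l^2}^2=h^d\sum|v|^2$, the operator $\Delta_h$ is symmetric and
\begin{equation}\label{eq:grid}
\begin{gathered}
\|I_Mv\|_{L^2(U)}=\|v\|_{l^2},\qquad
\|v\|_{l^\infty}\le h^{-d/2}\|v\|_{l^2},\\
h\|\nabla I_Mv\|_{L^2(U)}+h^2\|\Delta_hv\|_{l^2}\lesssim\|v\|_{l^2}.
\end{gathered}
\end{equation}
The TSSP method \cite{BaoCai} starts from $\psi^0=S\psi_0$ and computes
\begin{equation}\label{eq:tssp}
\psi^{(1)}=e^{i\tau\Delta_h/4}\psi^{n},\quad
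\psi^{(2)}=e^{-i\tau(V+\beta|\psi^{(1)}|^2)}\psi^{(1)},\quad
\psi^{n+1}=e^{i\tau\Delta_h/4}\psi^{(2)} .
\end{equation}

\begin{theorem}[Full discretization]\label{thm:full}
In Case I, assume \eqref{eq:assum} and fix $c_0>0$. There exist $h_0,\tau_0>0$
such that for $h\le h_0$, $\tau\le\tau_0$, $L\ge c_0/h$ and $0\le n\le T/\tau$,
\begin{align}
\|\psi(t_n)-I_M\psi^n\|_{L^2(U)}&\lesssim h^m+\tau^{\min\{2,(m+1)/2\}},
\label{eq:fullL2}\\
\|\nabla(\psi(t_n)-I_M\psi^n)\|_{L^2(U)}&\lesssim h^{m-1}+\tau^{\min\{2,m/2\}}
\qquad(\text{if }m\ge2).\label{eq:fullH1}
\end{align}
The constants do not depend on $L$. In particular, the two bounds in
\eqref{eq:BC} hold for $m\ge3$ and $m\ge4$, respectively.
\end{theorem}

\begin{remark}
No relation between $\tau$ and $h$ is imposed. In \cite{BaoCai} the numerical
solution is compared with the solution of the truncated problem on a fixed
interval. Here it is compared with the solution of the original problem
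\eqref{eq:gpe}, so the truncation error is included. A function in the unit ball
of $\cB_m$ can have an $L^2$ norm of size $L^{-m}$ outside $U$, and the condition
$L\ge c_0/h$ balances this with $h^m$.
\end{remark}

\subsection{Lower bounds}
The next theorem shows that the exponent in \eqref{eq:main} is exact, and that
the setting of a fixed interval has to be given up in order to reach it.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\beta\ne0$, $T>0$ and $r\ge0$.

{\rm(i)} In Case I, let $W=0$, $m\ge(d+1)/2$ and $1<m-r<3$. There is $c>0$ such
that for every sufficiently small $\tau$, some solution satisfying
\eqref{eq:assum} with $M_1=1$ has
\[
\max_{0\le n\le T/\tau}\|\psi(t_n)-\psi^{[n]}\|_r\ge c\,\tau^{(m-r+1)/2}.
\]

{\rm(ii)} Consider \eqref{eq:gpe} and \eqref{eq:strang} on the interval
$(0,\pi)$ with $V=0$ and homogeneous Dirichlet conditions, and define
$\|\cdot\|_s$ by the Dirichlet Laplacian. Let $2\le m-r<4$. There is $c>0$ such
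that for $\tau=2\pi/(k^2-1)$, with $k$ any sufficiently large even integer, some
solution with $\max_t\|\psi(t)\|_m\le1$ has
\[
\max_{0\le n\le T/\tau}\|\psi(t_n)-\psi^{[n]}\|_r\ge c\,\tau^{(m-r)/2}.
\]
\end{theorem}

Hence, in a harmonic trap, second order convergence in $\cB_r$ holds uniformly
for solutions bounded in $\cB_m$ if and only if $m\ge r+3$. On a fixed interval,
the assumption $m\ge5$ in the semi-discrete $H^1$ estimate
\cite[Theorem 4.4]{BaoCai} cannot be lowered.

\section{Error estimates for the semi-discretization}\label{sec:semi}
In this section, we prove Theorem \ref{thm:semi}. Besides $\theta$, we use the
exponent
\[
\mu=\min\{2,m-r\},\qquad\text{which satisfies}\quad 1\le\theta\le\mu\le2 .
\]
We will show that, up to terms of size $\tau^\mu$, the error is driven by the
error of the composite midpoint rule applied to Duhamel's formula.

\subsection{The linear part}
Let $A=\frac i2\Delta$, $B=-iV$, $G(t)=e^{t(A+B)}$ and
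\[
\cU_+=e^{\tau A/2}e^{\tau B/2},\qquad \cU_-=e^{\tau B/2}e^{\tau A/2},\qquad
\cU=\cU_+\cU_- .
\]
The linear splitting error is handled by the usual commutator argument (cf.\
\cite{JL}). We include it because $V$ is unbounded.

\begin{lemma}[Linear splitting error]\label{lem:lin}
For each $s\in\R$, the operators $e^{tA}$, $e^{tB}$ and $G(t)$ have norm at most
$e^{C|t|}$ on $\cB_s$. Moreover, for $0\le t_k\le T$ and $|t|\le\tau$,
\begin{align}
\|(\cU^k-G(t_k))f\|_r+\|(\cU_\pm-G(\tau/2))f\|_r&\lesssim\tau^\mu\|f\|_m,
\label{eq:linerr}\\
\|(G(t)-1)f\|_r&\lesssim\tau^{\mu/2}\|f\|_m.\label{eq:holder}
\end{align}
\end{lemma}

\begin{proof}
We compute on the dense subspace $\bigcap_s\cB_s$, which the three groups
preserve. The operators $A$ and $B$ are skew-symmetric in $L^2$. For
$l\in\mathbb N$, their commutators with $\Lambda^{2l}$ are bounded from
$\cB_{2l}$ to $L^2$, because the commutator of two quadratic polynomials in
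$(\bx,\nabla)$ is again quadratic. Gronwall's inequality gives the first claim
for $s=2l$. Interpolation and duality give it for all $s$.

For $\cU(t)=e^{tA/2}e^{tB}e^{tA/2}$, differentiation yields
\[
\cU'(t)-(A+B)\cU(t)=e^{tA/2}D(t)e^{tB}e^{tA/2},
\]
where $D(t)=\frac12(e^{tB}Ae^{-tB}-A)-(e^{-tA/2}Be^{tA/2}-B)$. We have
$D(0)=D'(0)=0$ and
\[
D''(t)=\tfrac12e^{tB}[B,[B,A]]e^{-tB}-\tfrac14e^{-tA/2}[A,[A,B]]e^{tA/2}.
\]
The operators $[\Delta,V]=2\nabla V\cdot\nabla+\Delta V$,
$[V,[V,\Delta]]=2|\nabla V|^2$ and
\[
[\Delta,[\Delta,V]]=4\sum_{j,l}(\p_j\p_lV)\p_j\p_l
+4\nabla\Delta V\cdot\nabla+\Delta^2V
\]
all map $\cB_{r+2}$ to $\cB_r$. Duhamel's formula then gives
$\|(\cU-G(\tau))f\|_r\lesssim\tau^3\|f\|_{r+2}$, and a telescoping sum gives
$\|(\cU^k-G(t_k))f\|_r\lesssim\tau^2\|f\|_{r+2}$. Likewise,
\[
(e^{tA}e^{tB})'-(A+B)e^{tA}e^{tB}=e^{tA}(B-e^{-tA}Be^{tA})e^{tB}
\]
is $O(t)$ from $\cB_{r+2}$ to $\cB_r$, and the same holds with $A$ and $B$
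exchanged. Thus $\|(\cU_\pm-G(\tau/2))f\|_r\lesssim\tau^2\|f\|_{r+2}$. Clearly
$\|(G(t)-1)f\|_r\lesssim\tau\|f\|_{r+2}$. All these differences are also
uniformly bounded on $\cB_r$. Since $r+\mu\le m$, interpolation proves
\eqref{eq:linerr} and \eqref{eq:holder}.
\end{proof}

\subsection{Smoothing estimates}
We need the local smoothing effect of the oscillator \cite{Yajima,Thomann,BR}
with its dependence on the radius. As in \cite{Thomann,BR}, we derive it from a
bound on the eigenfunctions.

\begin{lemma}[Local smoothing]\label{lem:smooth}
In Case I, for all $R>0$,
\[
\int_0^T\!\!\int_{|\bx|<R}|e^{-it\bH}g|^2\,d\bx\,dt\lesssim R\,\|g\|_{-1/2}^2 .
\]
\end{lemma}

\begin{proof}
Let $\varphi_k$ be the normalized Hermite function, so that
$-\varphi_k''+x^2\varphi_k=\lambda\varphi_k$ with $\lambda=2k+1$. The function
$(\varphi_k')^2+(\lambda-x^2)\varphi_k^2$ is even, vanishes at infinity and has
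derivative $-2x\varphi_k^2$. Therefore
\[
(\lambda-x^2)\varphi_k(x)^2\le\int_{|x|}^\infty2y\varphi_k^2\,dy
\le\int_\R|y|\varphi_k^2\,dy\le\sqrt\lambda .
\]
This gives $\int_{-R}^R\varphi_k^2\,dx\le4R/\sqrt\lambda$ for $R^2\le\lambda/2$.
For larger $R$ the same bound is trivial.

Expand $g$ in the eigenfunctions
$\prod_j\gamma_j^{1/4}\varphi_{k_j}(\gamma_j^{1/2}x_j)$ of $\bH$, with
coefficients $g_{\mathbf k}$. After splitting $g$ into $d$ parts and relabeling
the variables, we may assume that $k_1=\max_jk_j$ whenever $g_{\mathbf k}\ne0$.
Let $I$ be any interval of length $2\pi/\gamma_1$. Orthogonality in
$x_2,\dots,x_d$ and then in $t$ gives
\[
\int_I\int_{|x_1|<R}|e^{-it\bH}g|^2\,d\bx\,dt
=\frac{2\pi}{\gamma_1}\sum_{\mathbf k}|g_{\mathbf k}|^2
\int_{|y|<\sqrt{\gamma_1}R}\varphi_{k_1}^2\,dy
\lesssim R\sum_{\mathbf k}\frac{|g_{\mathbf k}|^2}{\sqrt{1+k_1}} .
\]
The last sum is comparable to $\|g\|_{-1/2}^2$, and finitely many such intervals
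cover $[0,T]$.
\end{proof}

For $N=1,2,4,\dots$, let $P_N$ be the spectral projection onto
$N\le\Lambda<2N$. For a function $v$ of $t\in[0,T]$ and $\bx$, define
\[
\|v\|_Y=\|v(0)\|_0+\int_0^T\|i\p_tv-\bH v\|_0\,dt .
\]
By Duhamel's formula, $\max_t\|v(t)\|_0\le\|v\|_Y$. By the same formula and
Minkowski's inequality, a space-time $L^2$ bound for $e^{-it\bH}g$ in terms of
$\|g\|_0$, valid for all $g=P_Ng$, implies the same bound for $v=P_Nv$ in terms
of $\|v\|_Y$. This also applies to each factor of a product.

\begin{lemma}[Products of four waves]\label{lem:four}
Let $N_1\ge N_2\ge N_3\ge N_4$ and $v_j=P_{N_j}v_j$. Let $\tilde v_j$ be either
$v_j$ or $\overline{v_j}$, and put
$J=\int_0^T\big|\int_{\R^d}\tilde v_1\tilde v_2\tilde v_3\tilde v_4\,d\bx\big|\,dt$.
For every $p\ge0$,
\begin{align}
J&\lesssim\Big(\frac{N_2}{N_1}\Big)^p(N_3N_4)^{d/2}
\prod_{j=1}^4\max_t\|v_j(t)\|_0,\label{eq:four1}\\
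J&\lesssim\Big(\frac{N_2}{N_1}\Big)^p(N_3N_4)^{d/2}\,\frac{N_4}{N_1}
\prod_{j=1}^4\|v_j\|_Y.\label{eq:four2}
\end{align}
\end{lemma}

\begin{proof}
{\sl Case I.} Let $\cD_k$ be the set of products of at most $k$ of the operators
$x_j$, $\p_j$. Take $D\in\cD_k$ and $v=P_Nv$. Applying the inequality
$\|w\|_{L^\infty}\lesssim\|w\|_{L^2}^{1-d/4}\|w\|_{H^2}^{d/4}$ to $Dv$ and to
$|\bx|^2Dv$, we get
\begin{equation}\label{eq:pointwise}
\|Dv\|_0\lesssim N^k\|v\|_0,\qquad
|Dv(\bx)|\lesssim N^{k+d/2}\min\{1,N^2/|\bx|^2\}\,\|v\|_0 .
\end{equation}
By \eqref{eq:ladder}, $De^{-it\bH}g$ is a finite linear combination of terms
$e^{i\omega t}e^{-it\bH}D'g$ with $\omega\in\R$ and $D'\in\cD_k$. If $g=P_Ng$,
then $\|D'g\|_{-1/2}\lesssim N^{k-1/2}\|g\|_0$. Hence Lemma \ref{lem:smooth}
implies
\begin{equation}\label{eq:LS}
\|Dv\|_{L^2([0,T]\times\{|\bx|<R\})}\lesssim R^{1/2}N^{k-1/2}\|v\|_Y .
\end{equation}

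To obtain the factor $(N_2/N_1)^p$, we integrate by parts, as is customary for
products of eigenfunctions (cf.\ \cite{BGT}). Fix an integer $l$ with
$2l\ge p+1$. Since $\bH$ is real and symmetric,
\[
\int_{\R^d}\tilde v_1\tilde v_2\tilde v_3\tilde v_4\,d\bx
=\int_{\R^d}(\Lambda^{-2l}\tilde v_1)\,
(1+\bH)^l(\tilde v_2\tilde v_3\tilde v_4)\,d\bx .
\]
By the Leibniz rule, the last factor is a linear combination of products
$D_2\tilde v_2\,D_3\tilde v_3\,D_4\tilde v_4$ with $D_j\in\cD_{k_j}$ and
$k_2+k_3+k_4\le2l$. We estimate $\Lambda^{-2l}v_1$ and $D_2v_2$ in $L^2$, and the
other two functions in $L^\infty$. Then \eqref{eq:pointwise} gives
\eqref{eq:four1}.

For \eqref{eq:four2}, we do the same on each of the regions $\{|\bx|<1\}$ and
$\{R/2\le|\bx|<R\}$, $R=2,4,\dots$, now using \eqref{eq:LS} for the first two
functions. This yields
\[
J\lesssim\Big(\frac{N_2}{N_1}\Big)^{2l}\frac{(N_3N_4)^{d/2}}{(N_1N_2)^{1/2}}
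\Big(\sum_{R=1,2,4,\dots}R\min\{1,N_4^2/R^2\}\Big)\prod_{j=1}^4\|v_j\|_Y .
\]
The sum over $R$ is $O(N_4)$, and \eqref{eq:four2} follows.

{\sl Case II.} The Fourier transform of $P_Nv$ is supported in
$|\xi|\le\sqrt8N$, and also in $|\xi|\ge N$ when $N\ge2$. So $J=0$ if
$N_1\ge16N_2$, and we may assume $N_1<16N_2$. Then \eqref{eq:four1} follows from
the inequalities of H\"older and Bernstein. Next, for $K\le N$, $g=P_Ng$ and
$g'=P_Kg'$,
\begin{equation}\label{eq:bilinear}
\|(e^{-it\bH}g)(e^{-it\bH}g')\|_{L^2([0,T]\times\R^d)}
\lesssim K^{d/2}N^{-1/2}\|g\|_0\|g'\|_0 .
\end{equation}
When $N/K$ exceeds a fixed constant, this holds even with $K^{(d-1)/2}$ in place
of $K^{d/2}$, by the bilinear Strichartz estimate \cite{Bourgain},
\cite[Theorem 4.18]{KV}. When $N/K$ is bounded, it follows from H\"older's
inequality and the bound
$\|e^{-it\bH}g\|_{L^4([0,T]\times\R^d)}\lesssim\|g\|_{(d-1)/4}$, which is a
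consequence of the Strichartz and Sobolev inequalities. Applying
\eqref{eq:bilinear} to the pairs $(v_1,v_3)$ and $(v_2,v_4)$ proves
\eqref{eq:four2}.
\end{proof}

\subsection{The quadrature error}
For a function $q$ on $[0,T]$ and $t_n\le T$, denote
\[
\cE_n(q)=\tau\sum_{j=0}^{n-1}q(t_{j+1/2})-\int_0^{t_n}q(t)\,dt .
\]
Taylor's formula on each subinterval gives
\begin{equation}\label{eq:peano}
|\cE_n(q)|\le\tau^k\int_0^T|q^{(k)}(t)|\,dt,\qquad k=1,2.
\end{equation}
Let $Z_s$ be the space of functions $u$ such that both $u$ and
$f=i\p_tu-\bH u$ belong to $C([0,T];\cB_s)\cap C^1([0,T];\cB_{s-2})$, with the
norm
\[
\|u\|_{Z_s}=\|u(0)\|_s+\max_{0\le t\le T}
\big(\|f(t)\|_s+\|\p_tf(t)\|_{s-2}\big).
\]
The gain of one derivative is contained in the following lemma.

\begin{lemma}[Quadrature error]\label{lem:quad}
Let $u_1,u_2,u_3\in Z_m$, $u_4\in Z_{-r}$ and
$q(t)=\int_{\R^d}u_1\overline{u_2}u_3\overline{u_4}\,d\bx$, understood as the
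pairing of $\cB_r$ and $\cB_{-r}$. Then
\[
|\cE_n(q)|\lesssim\tau^\theta
\|u_1\|_{Z_m}\|u_2\|_{Z_m}\|u_3\|_{Z_m}\|u_4\|_{Z_{-r}} .
\]
\end{lemma}

\begin{proof}
We may assume that the four norms equal $1$. Let $u\in Z_s$ be one of the four
functions, let $f=i\p_tu-\bH u$, and set
\[
c_N(u)=N^s\|P_Nu\|_Y+N^{-1}.
\]
By Minkowski's inequality, $\sum_Nc_N(u)^2\lesssim1$. For $k=0,1,2$ we have
\[
\p_t^kP_Nu=(-i\bH)^kP_Nu+\rho_k,
\]
with $\rho_0=0$, $\rho_1=-iP_Nf$ and $\rho_2=-\bH P_Nf-iP_N\p_tf$. The two parts
satisfy
\begin{equation}\label{eq:sizes}
\begin{gathered}
\|\bH^kP_Nu\|_Y\lesssim N^{2k-s}c_N(u),\\
\max_t\|\rho_k\|_0\lesssim N^{2k-2-s}\le N^{2k-1-s}c_N(u).
\end{gathered}
\end{equation}

Put $c_N=\sum_{j=1}^4c_N(u_j)$. Expand each $u_j$ as $\sum_NP_Nu_j$. By
\eqref{eq:prod}, the resulting expansion of $q$ converges uniformly on $[0,T]$.
Let $q_*$ be one of its terms, and let $N_1\ge N_2\ge N_3\ge N_4$ be its four
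dyadic numbers, rearranged in decreasing order. Whichever of them belongs to
$u_4$, the product of the four weights $N^{-s}$ in \eqref{eq:sizes} is at most
$N_1^r(N_2N_3N_4)^{-m}$.

Now expand $q_*^{(k)}$, $k=1,2$, by the Leibniz rule, and use Lemma
\ref{lem:four} with $p=m+1$. For the terms which contain no $\rho_1$ or
$\rho_2$, we apply \eqref{eq:four2}. For the others we apply \eqref{eq:four1}.
In these terms the factor $N_1^{-1}$ comes from \eqref{eq:sizes}, because
$N^{2l-1}\le N_1^{2l-1}$ for $l=1,2$ and $N\le N_1$. Altogether,
\[
\int_0^T|q_*^{(k)}|\,dt\lesssim N_1^{2k}\Big(\frac{N_2}{N_1}\Big)^{m+1}
(N_3N_4)^{d/2}\,\frac{N_4}{N_1}\,\frac{N_1^r}{(N_2N_3N_4)^m}
\prod_{j=1}^4c_{N_j} .
\]
Since $1\le\theta\le2$ and $2\theta\le m-r+1$,
\begin{equation}\label{eq:minimum}
\min\{\tau N_1^2,\tau^2N_1^4\}\le\tau^\theta N_1^{m-r+1}.
\end{equation}
Combining these two bounds with \eqref{eq:peano}, and using $m\ge(d+1)/2$, we
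obtain
\[
|\cE_n(q_*)|\lesssim\tau^\theta\frac{N_2}{N_1}N_3^{d/2-m}N_4^{d/2+1-m}
\prod_{j=1}^4c_{N_j}
\le\tau^\theta\frac{N_2}{N_1}\Big(\frac{N_4}{N_3}\Big)^{1/2}\prod_{j=1}^4c_{N_j}.
\]
For any $a>0$, the Cauchy-Schwarz inequality gives
$\sum_{K\le N}(K/N)^ac_Nc_K\lesssim\sum_Nc_N^2\lesssim1$. Summing over
$N_2\le N_1$ and over $N_4\le N_3$ completes the proof.
\end{proof}

Let $F(f)=-i\beta|f|^2f$. For $u\in Z_m$, define
\[
Q_n(u)=\tau\sum_{j=0}^{n-1}G(t_n-t_{j+1/2})F(u(t_{j+1/2}))
-\int_0^{t_n}G(t_n-t)F(u(t))\,dt .
\]
Given $\phi\in\cB_{-r}$, the function $u_4(t)=G(t-t_n)\phi$ solves
$i\p_tu_4-\bH u_4=Wu_4$, so $\|u_4\|_{Z_{-r}}\lesssim\|\phi\|_{-r}$. Furthermore,
\begin{equation}\label{eq:dual}
\langle Q_n(u),\phi\rangle=-i\beta\,\cE_n(q),\qquad
q(t)=\int_{\R^d}|u|^2u\,\overline{u_4}\,d\bx .
\end{equation}
By Lemma \ref{lem:quad}, duality and multilinearity,
\begin{equation}\label{eq:Q}
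\|Q_n(u)-Q_n(v)\|_r\lesssim\tau^\theta
\big(\|u\|_{Z_m}+\|v\|_{Z_m}\big)^2\|u-v\|_{Z_m}.
\end{equation}
The exact solution belongs to $Z_m$. Indeed, \eqref{eq:gpe} gives
$\psi\in C^1([0,T];\cB_{m-2})$, and $f=W\psi+\beta|\psi|^2\psi$ satisfies
\[
\p_tf=W\p_t\psi+\beta\big(2|\psi|^2\p_t\psi+\psi^2\overline{\p_t\psi}\big)
\in C([0,T];\cB_{m-2})
\]
by \eqref{eq:prod}, as $|m-2|\le m$. So $\|\psi\|_{Z_m}\lesssim M_1+M_1^5$, and
\eqref{eq:Q} with $v=0$ gives
\begin{equation}\label{eq:Qpsi}
\|Q_n(\psi)\|_r\le C(M_1+M_1^5)^3\,\tau^\theta ,
\end{equation}
where $C$ does not depend on $M_1$.

\subsection{Convergence rate}
Define the error $e^n=\psi^{[n]}-\psi(t_n)$. Let
\[
\cN_s(f)=e^{-is\beta|f|^2}f,\qquad
\cR(f)=\cN_\tau(f)-f=\int_0^\tau F(\cN_s(f))\,ds .
\]
Since $|\cN_s(f)|=|f|$, \eqref{eq:prod} and Gronwall's inequality give
\begin{equation}\label{eq:tame}
\|\cN_s(f)\|_m\le\exp\big(Cs\|f\|_{L^\infty}^2\big)\|f\|_m,\qquad s\ge0 .
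\end{equation}
The scheme \eqref{eq:strang} takes the form
\begin{equation}\label{eq:rewrite}
\psi^{[n+1]}=\cU_+\cN_\tau(\cU_-\psi^{[n]})
=\cU\psi^{[n]}+\cU_+\cR(\cU_-\psi^{[n]}).
\end{equation}

\begin{lemma}[Error equation]\label{lem:err}
Suppose that $\tau K^2\le1$, $\|\psi(t)\|_m\le K$ on $[0,T]$, and
$\|\psi^{[j]}\|_m\le K$ for $0\le j<n\le T/\tau$. Then
\[
\|e^n-Q_n(\psi)\|_r\le C_1K^2\tau\sum_{j=0}^{n-1}\|e^j\|_r+C_2\tau^\mu,
\]
where $C_1$ is independent of $K$, and $C_2$ is bounded for bounded $K$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ have $\cB_m$ norms $O(K)$. By \eqref{eq:prod},
$\|F(f)-F(g)\|_r\le CK^2\|f-g\|_r$. Together with \eqref{eq:tame} and Gronwall's
inequality, this gives
\begin{equation}\label{eq:Rlip}
\|\cR(f)\|_m\le CK^3\tau,\qquad \|\cR(f)-\cR(g)\|_r\le CK^2\tau\|f-g\|_r ,
\end{equation}
with $C$ independent of $K$. Put $w_j=G(\tau/2)\psi(t_j)$. Iterating
\eqref{eq:rewrite} and subtracting Duhamel's formula for $\psi(t_n)$, we find
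\begin{align*}
e^n-Q_n(\psi)={}&(\cU^n-G(t_n))\psi_0
+\sum_{j=0}^{n-1}\cU^{n-1-j}\cU_+\big[\cR(\cU_-\psi^{[j]})-\cR(w_j)\big]\\
&+\sum_{j=0}^{n-1}\big[\cU^{n-1-j}\cU_+-G(t_n-t_{j+1/2})\big]\cR(w_j)\\
&+\sum_{j=0}^{n-1}G(t_n-t_{j+1/2})\big[\cR(w_j)-\tau F(\psi(t_{j+1/2}))\big].
\end{align*}
We estimate the four terms in $\cB_r$. The first and the third are $O(\tau^\mu)$
by \eqref{eq:linerr} and \eqref{eq:Rlip}. Lemma \ref{lem:lin} gives
$\|\cU_-\psi^{[j]}-w_j\|_r\le C\|e^j\|_r+CK\tau^\mu$. So, by \eqref{eq:Rlip}, the
second term is at most $C_1K^2\tau\sum_j\|e^j\|_r+O(\tau^\mu)$.

For the last term, note that $F$ is a polynomial in $(f,\overline f)$ on the
algebra $\cB_m$. Hence $s\mapsto F(\cN_s(w_j))$ has two bounded derivatives in
$\cB_m$, and in this space
\[
\cR(w_j)=\tau F(\cN_{\tau/2}(w_j))+O(\tau^3),\qquad
\cN_{\tau/2}(w_j)=w_j+\tfrac\tau2F(w_j)+O(\tau^2).
\]
On the other hand, Duhamel's formula and \eqref{eq:holder} give
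$\|\psi(t_j+s)-w_j\|_r=O(\tau^{\mu/2})$ for $0\le s\le\tau/2$. Using
\eqref{eq:holder} once more, we get in $\cB_r$
\begin{align*}
\psi(t_{j+1/2})&=w_j+\int_0^{\tau/2}G(\tau/2-s)F(\psi(t_j+s))\,ds\\
&=w_j+\tfrac\tau2F(w_j)+O(\tau^{1+\mu/2}).
\end{align*}
Thus $\|\cR(w_j)-\tau F(\psi(t_{j+1/2}))\|_r=O(\tau^{2+\mu/2})$. The last term is
therefore $O(\tau^{1+\mu/2})$, which is $O(\tau^\mu)$ because $\mu\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Fix $m_0\in(d/2,m)$. By \eqref{eq:tame}, \eqref{eq:rewrite}, Lemma \ref{lem:lin}
and the embedding $\cB_{m_0}\subset L^\infty$,
\[
\|\psi^{[j+1]}\|_m\le
\exp\big(C_3\tau(1+\|\psi^{[j]}\|_{m_0}^2)\big)\|\psi^{[j]}\|_m .
\]
Set
\begin{equation}\label{eq:M2}
M_2=M_1\exp\big(C_3T(1+(M_1+1)^2)\big),
\end{equation}
and let $\tau M_2^2\le1$. We show by induction that $\|e^n\|_{m_0}\le1$. This is
clear for $n=0$. Suppose that it holds for all indices $j<n$. Then
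$\|\psi^{[j]}\|_{m_0}\le M_1+1$ for $j<n$, and hence $\|\psi^{[j]}\|_m\le M_2$
for $j\le n$. Lemma \ref{lem:err} with $K=M_2$, the bound \eqref{eq:Qpsi} and the
discrete Gronwall inequality give
\[
\|e^n\|_r\le C(\tau^\theta+\tau^\mu)\le2C\tau^\theta,
\]
with $C$ independent of $n$ and $\tau$. The same argument with $r=0$ gives
$\|e^n\|_0\le C'\tau$. By interpolation,
\[
\|e^n\|_{m_0}\le(C'\tau)^{1-m_0/m}(2M_2)^{m_0/m}\le1
\]
for $\tau\le\tau_0$, where $\tau_0$ does not depend on $n$. This closes the
induction and proves \eqref{eq:main}.
\end{proof}

\begin{remark}
Theorem \ref{thm:semi} also covers rotating BEC when $V$ is invariant under
rotations of the $(x_1,x_2)$-plane and the angular momentum term $-\Omega L_z$ is
integrated exactly with the kinetic step. Indeed, these rotations commute with
both substeps and preserve $\|\cdot\|_s$. The norm of the error is therefore the
same as for $\Omega=0$.
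\end{remark}

\section{Error estimates for TSSP}\label{sec:full}
In this section, we work in Case I and prove Theorem \ref{thm:full}. We compare
$\psi^n$ with a spectrally truncated copy of $\psi^{[n]}$. A cutoff of this kind
is part of the scheme in \cite{Carles}, whereas here it appears only in the
proof.

Fix $\zeta\in C_c^\infty((-1,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on
$[-\frac12,\frac12]$. Define
\[
\Pi=\zeta(\Lambda^2/N_h^2),\qquad N_h=\kappa/h,
\]
where the constant $\kappa>0$ is chosen in Lemma \ref{lem:local}. We take $h\le1$
so small that $L\ge1$ and $N_h$ is large. Rescaling the inequality
$\sum_{\mathbf y\in\mathbb Z^d}|f(\mathbf y)|^2\lesssim\|f\|_{H^m}^2$, valid for
$m>d/2$, gives
\begin{equation}\label{eq:sample}
\|Sf\|_{l^2}\lesssim\|f\|_0+h^m\|f\|_m .
\end{equation}

\begin{lemma}[Commutators]\label{lem:comm}
For $0\le s\le m$,
\[
\|(1-\Pi)f\|_s+\|[\Pi,\Delta]f\|_s+\|[\Pi,V]f\|_s\lesssim h^{m-s}\|f\|_m .
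\]
\end{lemma}

\begin{proof}
The bound for $1-\Pi$ is immediate, and it implies the bound for
$[\Pi,W]=W(1-\Pi)-(1-\Pi)W$. The operators $\Delta$ and $V_{\rm ho}$ are linear
combinations of products $D$ of two ladder operators. By \eqref{eq:ladder},
$\bH D=D(\bH+\omega)$ for some constant $\omega$, and so
\[
[\Pi,D]=D\big\{\zeta((\Lambda^2+\omega)/N_h^2)-\zeta(\Lambda^2/N_h^2)\big\}.
\]
The function of $\Lambda$ in braces is $O(N_h^{-2})$ and vanishes outside
$N_h/2\le\Lambda\le2N_h$. Since $D$ maps $\cB_{s+2}$ to $\cB_s$, the claim
follows.
\end{proof}

\begin{lemma}[Resolution of the low modes]\label{lem:local}
There is $\kappa>0$, depending only on $c_0$ and the $\gamma_j$, such that for
every $p>0$ and all $g$ in the range of $\Pi$,
\[
\|\Delta_hSg-S\Delta g\|_{l^2}+\|g-I_MSg\|_{H^1(U)}\lesssim h^p\|g\|_0 .
\]
\end{lemma}

\begin{proof}
Let $\|g\|_0=1$ and $k=\lfloor N_h^2\rfloor$. The operators $x_j$ and $\p_j$ map
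$\cB_1$ to $L^2$. By \eqref{eq:ladder}, each of them raises the largest
eigenvalue of $\bH$ present in a function by at most $\gamma_j$. Hence
\[
\|x_j^kg\|_0\le(C_*N_h)^k,\qquad\|\p_j^kg\|_0\le(C_*N_h)^k,
\]
where $C_*$ depends only on the $\gamma_j$. Choose
$\kappa=\min\{1,c_0\}/(4C_*)$, so that $4C_*N_h\le\min\{L,1/h\}$. Put
\[
g_0=\prod_j\zeta(x_j/L)\,g,\qquad g_1=\prod_j\zeta(-ih\p_j)\,g .
\]
By Chebyshev's inequality, $g-g_0$ and $g-g_1$ have $L^2$ norms at most
$d\,2^{-k}$. Their $\cB_s$ norms are $O(h^{-s})$ for each $s\ge0$, because both
cutoffs are uniformly bounded on $\cB_s$. By interpolation, $g-g_0$ and $g-g_1$
are $O(h^p)$ in every $\cB_s$, and hence in every Schwartz seminorm, for every
$p$.

Let $\sigma$ run through the group generated by the reflections in the faces of
$U$, and set
\[
\tilde g=\sum_\sigma(\det\sigma)\,g_1\circ\sigma .
\]
This function is $4L$-periodic in each variable and odd across each face. By the
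Poisson summation formula, its frequencies satisfy $|\xi_j|<1/h<\pi/h$. Thus
$\tilde g\in Y_M$. Since $g_0$ is supported in $U$, we have on $U$
\[
g-\tilde g=(g-g_0)-\sum_\sigma(\det\sigma)\,(g_1-g_0)\circ\sigma .
\]
For $\bx\in U$ we have $|\sigma\bx|\ge|\bx|$, and
$\sum_\sigma(1+|\sigma\bx|)^{-d-1}$ is bounded uniformly in $L\ge1$. It follows
that for every $p$,
\[
|\p^\alpha(g-\tilde g)(\bx)|\lesssim h^p(1+|\bx|)^{-d},\qquad
\bx\in U,\ |\alpha|\le2 .
\]
Finally, $I_MS\tilde g=\tilde g$ and $\Delta_hS\tilde g=S\Delta\tilde g$. The
lemma now follows from \eqref{eq:grid}, since $p$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
By Theorem \ref{thm:semi}, Lemma \ref{lem:lin} and \eqref{eq:tame}, the
semi-discrete solution stays bounded in $\cB_m$ during all substeps. We compare
the two schemes one substep at a time.

For a kinetic substep, let $w(s)=e^{is\Delta/2}f$ and $z=S\Pi w$. By Lemmas
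\ref{lem:comm} and \ref{lem:local} and by \eqref{eq:sample},
\[
z'=\tfrac i2S\Delta\Pi w+\tfrac i2S[\Pi,\Delta]w
=\tfrac i2\Delta_hz+O(h^m)\quad\text{in }l^2 .
\]
Since $e^{is\Delta_h}$ is unitary, any grid function $v$ satisfies
\begin{equation}\label{eq:kinstep}
\|e^{i\tau\Delta_h/4}v-S\Pi e^{i\tau\Delta/4}f\|_{l^2}
\le\|v-S\Pi f\|_{l^2}+C\tau h^m .
\end{equation}

For the potential substep, let $w(s)=e^{-is(V+\beta|f|^2)}f$ and again
$z=S\Pi w$. Then $\|z\|_{l^\infty}\lesssim1$ and
\[
iz'=(V+\beta|z|^2)z+S\rho,\qquad
\rho=[\Pi,V]w+\beta\big(\Pi(|w|^2w)-|\Pi w|^2\Pi w\big).
\]
Lemma \ref{lem:comm} and \eqref{eq:prod} give $\|\rho\|_0\lesssim h^m$ and
$\|\rho\|_m\lesssim1$. Hence $\|S\rho\|_{l^2}\lesssim h^m$ by \eqref{eq:sample}.
The grid function $y(s)=e^{-is(V+\beta|v|^2)}v$ solves the same equation with
$\rho=0$, and $|y(s)|=|v|$. As $V$ is real,
\begin{equation}\label{eq:potstep}
\frac{d}{ds}\|y-z\|_{l^2}\le C(1+\|v\|_{l^\infty}^2)\|y-z\|_{l^2}+Ch^m .
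\end{equation}

Let $\eta_n=\|\psi^n-S\Pi\psi^{[n]}\|_{l^2}$. By \eqref{eq:sample} and Lemma
\ref{lem:comm}, $\eta_0\lesssim h^m$. If $\eta_n\le h^{d/2}$, then
\eqref{eq:kinstep} and \eqref{eq:grid} show that
$\|\psi^{(1)}\|_{l^\infty}\lesssim1$. Then \eqref{eq:kinstep} and
\eqref{eq:potstep} give
\[
\eta_{n+1}\le e^{C\tau}(\eta_n+C\tau h^m).
\]
Since $m>d/2$, induction yields $\eta_n\le C'h^m\le h^{d/2}$ for all
$n\le T/\tau$, provided that $h_0$ is small.

With $g=\Pi\psi^{[n]}$, we now write on $U$
\[
\psi(t_n)-I_M\psi^n=-e^n+(1-\Pi)\psi^{[n]}+(g-I_MSg)+I_M(Sg-\psi^n).
\]
The first term is estimated by Theorem \ref{thm:semi} with $r=0$ or $r=1$. By
Lemma \ref{lem:comm}, Lemma \ref{lem:local} and \eqref{eq:grid}, the other three
are $O(h^m)$ in $L^2(U)$ and $O(h^{m-1})$ in $H^1(U)$. This proves
\eqref{eq:fullL2} and \eqref{eq:fullH1}.
\end{proof}

\section{Optimality of the convergence rate}\label{sec:sharp}
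In this section, we prove Theorem \ref{thm:sharp}. The data consist of the lowest
mode and one high mode in resonance with the time step. Such resonances are
familiar from the stability analysis of Weideman and Herbst \cite{WH}. We first
show that, for small data, the error is essentially the quadrature error along
the linear flow.

\begin{lemma}[Small data]\label{lem:small}
Let $W=0$, $\|\psi_0\|_m\le C_0\delta$ and $u(t)=e^{-it\bH}\psi_0$. If $\delta$
and $\tau$ are small enough, then the solution exists on $[0,T]$ with
$\|\psi(t)\|_m\le1$, and
\[
\|e^n-Q_n(u)\|_r\le C(\delta^5\tau^\theta+\tau^\mu),\qquad 0\le n\le T/\tau,
\]
where $C$ is independent of $\delta$ and $\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:prod} and the contraction principle, \eqref{eq:assum} holds with
$M_1=2C_0\delta$ for small $\delta$. By \eqref{eq:M2}, we may take $K=O(\delta)$
in Lemma \ref{lem:err}. This lemma, \eqref{eq:Qpsi} and the discrete Gronwall
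inequality give $\|e^j\|_r\le C(\delta^3\tau^\theta+\tau^\mu)$. Inserting this
bound in Lemma \ref{lem:err}, we get
\[
\|e^n-Q_n(\psi)\|_r\le C(\delta^5\tau^\theta+\tau^\mu).
\]
Moreover, $\psi-u$ vanishes at $t=0$ and
$(i\p_t-\bH)(\psi-u)=\beta|\psi|^2\psi$. So $\|\psi-u\|_{Z_m}\le C\delta^3$, and
\eqref{eq:Q} gives $\|Q_n(\psi)-Q_n(u)\|_r\le C\delta^5\tau^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Here $\theta=(m-r+1)/2<\mu$. Let $\chi_k$ be the normalized real
eigenfunction of $\bH$ with index $(k,0,\dots,0)$. Choose an odd integer $k$ with
$|k-\pi/(\gamma_1\tau)|\le1$, and take
\[
\psi_0=\delta\,(\chi_0+k^{-m/2}\chi_k).
\]
Then $\|\psi_0\|_m\le C_0\delta$ with $C_0$ independent of $k$. We use
\eqref{eq:dual} with $\phi=e^{-it_n\bH}\chi_k$, so that
$\|\phi\|_{-r}\lesssim k^{-r/2}$. The integrals of $\chi_0^3\chi_k$ and
$\chi_0\chi_k^3$ vanish by parity, and a direct computation gives
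\[
q(t)=\delta^3k^{-m/2}b_k\,e^{2i\gamma_1kt}+\text{const},\qquad
b_k=\int_{\R^d}\chi_0^2\chi_k^2\,d\bx .
\]
Mehler's formula states that for $|z|<1$,
\[
\sum_{k\ge0}z^k\varphi_k(x)^2=\frac{1}{\sqrt{\pi(1-z^2)}}
\exp\Big(-\frac{1-z}{1+z}x^2\Big).
\]
Integrating against $\varphi_0^2$ gives
$\sum_kz^k\int\varphi_0^2\varphi_k^2\,dx=(2\pi(1-z))^{-1/2}$. Hence
\[
b_k=b_0\,4^{-k}\binom{2k}{k}\ge c\,k^{-1/2}.
\]

Write $2\gamma_1k=2\pi/\tau+\omega$, where $|\omega|\le2\gamma_1$. At the
quadrature nodes,
\[
e^{2i\gamma_1kt_{j+1/2}}=-e^{i\omega t_{j+1/2}} .
\]
Let $T_*=\min\{T,1/(2\gamma_1)\}$ and choose $n$ with $T_*/2\le t_n\le T_*$. Then
$\cos(\omega t)\ge\frac12$ on $[0,t_n]$, and so for small $\tau$,
\[
|\cE_n(e^{2i\gamma_1kt})|\ge\frac{t_n}{2}-\frac{1}{\gamma_1k}\ge\frac{T_*}{8}.
\]
Since $\cE_n$ annihilates constants, \eqref{eq:dual} yields
\[
\|Q_n(u)\|_r\ge c\,\delta^3k^{(r-m-1)/2}\ge c_1\delta^3\tau^\theta,
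\]
with $c_1>0$ independent of $\delta$ and $\tau$. By Lemma \ref{lem:small},
\[
\|e^n\|_r\ge(c_1\delta^3-C\delta^5-C\tau^{\mu-\theta})\,\tau^\theta .
\]
We first fix a small $\delta$ and then let $\tau$ be small. This proves (i).

(ii) By odd extension, we may work with $2\pi$-periodic functions and
$\bH=-\frac12\p_{xx}$. The bounds \eqref{eq:prod} and Lemmas \ref{lem:lin} and
\ref{lem:err} hold in this setting, with $\mu=2$. The bound \eqref{eq:four1}
holds as in Case II, but \eqref{eq:four2} is not available. In the proof of Lemma
\ref{lem:quad} we therefore use \eqref{eq:four1} for all terms, which loses the
factor $N_1^{-1}$. We make up for it by replacing \eqref{eq:minimum} with
\[
\min\{\tau N_1^2,\tau^2N_1^4\}\le\tau^{(m-r)/2}N_1^{m-r}.
\]
Thus Lemma \ref{lem:quad} holds with $\theta=(m-r)/2\in[1,2)$. The smoothing
estimates were used nowhere else, so Theorem \ref{thm:semi} and Lemma
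\ref{lem:small} also hold with this $\theta$.

Take $\psi_0=\delta(\sin x+k^{-m}\sin kx)$ with $k$ even, and
$\phi=e^{-it_n\bH}\sin kx$. Integrating over $(0,\pi)$, we find
\[
q(t)=\frac\pi4\,\delta^3k^{-m}e^{i(k^2-1)t}+\text{const}.
\]
For $\tau=2\pi/(k^2-1)$ we have $\cE_n(e^{i(k^2-1)t})=-t_n$. Choosing
$t_n\in[T/2,T]$, we get
$\|Q_n(u)\|_r\ge c\,\delta^3k^{r-m}\ge c_1\delta^3\tau^\theta$. We conclude as in
(i).
\end{proof}

\begin{remark}
The two lower bounds differ only through the overlap of the high mode with the
lowest one. In the trap, this overlap is $b_k\sim\tau^{1/2}$. On the interval it
equals $\pi/4$ for every $k\ge2$.
\end{remark}

\section{Perspectives and challenges}\label{sec:persp}
We have found the exact order of the Strang splitting for the trapped GPE when
$m\ge(d+1)/2$ and $1<m-r<3$, and the exact regularity threshold $m=r+3$ for
second order. Several questions are not answered here. In 2D and 3D, our
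assumptions exclude solutions which lie only in the energy space, where stability
has been obtained with filters \cite{ChoiKoh,Carles}. Rough potentials and
partial confinement are also not covered. Finally, we expect that a splitting of
order $p$ needs $2p-1$ additional derivatives instead of $2p$, but we have proved
this only for the Strang splitting.

\end{document}
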